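\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue,
  urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Zt}{{\mathbb Z}_{(2)}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\al}{{\alpha}}
\newcommand{\be}{{\beta}}
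\newcommand{\ga}{{\gamma}}
\newcommand{\la}{{\lambda}}
\newcommand{\La}{{\Lambda}}
\newcommand{\om}{{\omega}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}

\begin{document}

\title[Fano manifolds with the cohomology of a flag variety]
{Fano manifolds with the cohomology ring of a complete flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We prove that a Fano manifold with the integral cohomology ring of a
  complete flag variety $G/B$, of arbitrary Lie type, is isomorphic to
  $G/B$.  It is enough to know the ring after localization at the
  prime 2, and only products of divisor classes are required.  The
  statement becomes false when 2 is inverted.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Fano manifold, that is, a smooth complex projective
variety with ample anticanonical class.  A classical problem is to
decide when the topology of $X$ determines $X$ as a variety.
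Hirzebruch, Kodaira, and Yau showed that a compact K\"ahler manifold
homeomorphic to $\bP^n$ is isomorphic to $\bP^n$
\cite{hirzebruch.kodaira, yau}.  Fujita asked whether, for Fano
manifolds, an isomorphism of integral cohomology rings is sufficient
\cite{fujita}, and this has been confirmed for $n \leq 6$
\cite{fujita, libgober.wood, debarre}.  The difficulty of the question
is that a ring isomorphism comes with no information about
characteristic classes.  In this paper we answer Fujita's question
with $\bP^n$ replaced by the {\em complete flag variety\/} $G/B$ of
any semisimple group $G$.

Occhetta, Sol\'a Conde, Watanabe, and Wi\'sniewski have characterized
the complete flag varieties as the Fano manifolds whose elementary
contractions are all smooth $\bP^1$-fibrations \cite{occhetta.ea}.
Weber and Wi\'sniewski deduced from this that $G/B$ is rigid in smooth
families of Fano manifolds \cite{weber.wisniewski}.  The closest
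result to ours is due to Watanabe, who recently proved, in the course
of a study of maps of odd degree, that a Fano manifold homotopy
equivalent to $G/B$ is isomorphic to $G/B$ \cite[Cor.~3.3]{watanabe}.

A homotopy equivalence preserves the Steenrod squares, and hence the
Stiefel--Whitney classes.  It therefore forces $K_X$ to be divisible
by 2, which rules out curves of anticanonical degree one.  The
cohomology ring determines the Steenrod squares if it is generated by
divisors modulo 2.  This holds in types A and C, but it fails for all
other simple groups.  In general one must therefore allow for
elementary contractions that are blow-ups or conic bundles with
singular fibers.  Both kinds do occur on Fano manifolds with the
rational cohomology ring of a flag variety.

Our main result implies that $X \cong G/B$ whenever $H^*(X;\Z)$ and
$H^*(G/B;\Z)$ are isomorphic as graded rings.  The hypothesis that we
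use is considerably weaker.  The integers can be replaced by the ring
$\Zt$ of fractions with odd denominator, and the only data required
are the group $H^2(X;\Zt)$, the top intersection form on this group,
and a single quadratic relation among divisor classes.  In particular,
nothing is assumed about the higher Betti numbers of $X$.  It also
follows that, if $X$ has the same dimension and Picard number as
$G/B$, then a ring homomorphism of odd degree between their cohomology
rings forces $X \cong G/B$.  This homomorphism need not be induced by
a continuous map.

The proof starts by using the quadratic relation to bound the fibers
of elementary contractions.  Arguments of this kind go back to
\cite{weber.wisniewski}, see also \cite{watanabe}.  We also borrow
from \cite{occhetta.ea} the idea of recovering the Hilbert polynomial
from its behavior under reflections.  The new part is the treatment of
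contractions that are not smooth.  Blow-ups are excluded by a 2-adic
property of root systems of rank two.  For each conic bundle we show
that its contribution to the Chern character of $X$ is determined by
one divisor class.  Comparing these contributions in pairs, we
determine the divisor classes up to a short list of possibilities.
The Riemann--Roch theorem then shows that the presence of singular
fibers multiplies the top intersection form by a positive power of 2.

Section~\ref{sec:prelim} fixes notation and recalls the results from
Mori theory that we need.  The main result is stated as
Theorem~\ref{thm:main} in Section~\ref{sec:main}, where it is followed
by its corollaries and by examples showing that the hypotheses are
sharp.  Section~\ref{sec:contr} studies one elementary contraction at
a time.  In Section~\ref{sec:hilb} we compare different contractions,
compute the Hilbert polynomial in Theorem~\ref{thm:hilb}, and finish
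the proof.

\section{Flag varieties and Fano manifolds}\label{sec:prelim}

\subsection{Flag varieties}

We work over the complex numbers.  Let $G$ be a simply connected
semisimple group with Borel subgroup $B$, weight lattice $\La$, root
system $\Phi$, and Weyl group $W$.  Set $V = \La \otimes \Q$.  Let
$\Phi^+$ be the set of positive roots, $\al_1,\dots,\al_r$ the simple
roots, $s_1,\dots,s_r$ the simple reflections, and $\om_1,\dots,\om_r$
the fundamental weights, and set $\rho = \sum \om_i$.  The coroot of
$\be \in \Phi$ is denoted $\be^\vee \in V^*$, and the Cartan integers
are $A_{ij} = \pair{\al_i}{\al_j^\vee}$.  The dimension of $G/B$ is
$N = |\Phi^+|$.

We identify $\La$ with $H^2(G/B;\Z)$ so that the dominant weights are
the nef classes.  The Chern roots of the tangent bundle are then the
positive roots.  By Borel's theorem \cite{borel}, $H^*(G/B;\Q)$ is the
quotient of $\Sym(V)$ by the ideal generated by the $W$-invariants of
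positive degree.  Define
\[
D(\la) \ = \ \prod_{\be \in \Phi^+}
\frac{\pair{\la}{\be^\vee}}{\pair{\rho}{\be^\vee}} \,.
\]
Every polynomial function on $V$ that is anti-invariant under $W$ is
divisible by $D$.  For $\la \in V$ we have \cite{borel.hirzebruch}
\begin{equation}\label{eqn:weyl}
  \int_{G/B} e^\la \ = \ D(\la)
  \text{ \ \ \ and \ \ \ }
  \int_{G/B} e^\la \prod_{\be \in \Phi^+} \frac{\be}{1-e^{-\be}}
  \ = \ D(\la+\rho) \,.
\end{equation}

\subsection{Contractions}

Let $X$ be a Fano manifold.  Then $\Pic(X) = H^2(X;\Z)$ is a free
abelian group, and the cone of curves of $X$ is rational polyhedral.
Each face of this cone has a contraction $\pi : X \to Y$, and
$\pi^*\Pic(Y)$ consists of the classes that have degree zero on the
face \cite[Thm.~3.7]{kollar.mori}.  The contraction is {\em
  elementary\/} if the face is a ray.  We will use the bound of
Kobayashi and Ochiai \cite{kobayashi.ochiai}: if $-K_X = \iota H$ with
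$H \in \Pic(X)$ and $\iota > 0$, then $\iota \leq \dim(X)+1$.

A morphism $\pi : X \to Y$ of smooth varieties is a {\em conic
  bundle\/} if $\cE = \pi_*\cO_X(-K_{X/Y})$ is locally free of rank
three and $-K_{X/Y}$ embeds $X$ as a divisor in $\bP(\cE)$ that meets
each fiber in a conic.  Here $\bP(\cE)$ is the bundle of
one-dimensional quotients.  The following result is due to Ando and
Wi\'sniewski \cite{ando, wisniewski}, see also
\cite[Thm.~4.1]{andreatta.wisniewski}.

\begin{thm}\label{thm:ando}
  Let $\pi : X \to Y$ be an elementary contraction of a Fano manifold
  whose fibers have dimension at most one.  Then $Y$ is smooth, and
  $\pi$ is either a conic bundle or the blow-up of a smooth subvariety
  of codimension two.
\end{thm}

We also need the main result of \cite{occhetta.ea}.

\begin{thm}\label{thm:osww}
  If all elementary contractions of a Fano manifold $X$ are smooth
  $\bP^1$-fibrations, then $X$ is the complete flag variety of a
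  semisimple group.
\end{thm}

The Cartan matrix of this group is $(-K_{X/Y_i} \cdot C_j)$, where
$X \to Y_i$ runs through the elementary contractions and $C_j$ is a
fiber of $X \to Y_j$.

\section{Recognition by divisor classes}\label{sec:main}

\subsection{Markings}

An element of $\Sym^2(V)$ will be called {\em positive definite\/} if
it is so as a quadratic form on $V^*$.  An example is the
$W$-invariant element $\sum_{\be \in \Phi} \be^2$, which vanishes in
$H^4(G/B;\Q)$.

\begin{defn}\label{defn:marking}
  Let $X$ be a Fano manifold of dimension $N$.  A {\em $G$-marking\/}
  of $X$ of {\em degree\/} $d \in \Q$ is an isomorphism
  $\phi : \La \otimes \Zt \to H^2(X;\Zt)$ with the following
  properties.\smallskip

  \noindent(a) Some positive definite $W$-invariant element
  $Q \in \Sym^2(V)$ is mapped to zero in $H^4(X;\Q)$.\smallskip

  \noindent(b) We have $\int_X \phi(\la)^N = d \int_{G/B} \la^N$ for
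  all $\la \in \La$.
\end{defn}

Since $X$ has an ample class, the degree $d$ is not zero.

\begin{thm}\label{thm:main}
  Let $G$ be any semisimple group.  If a Fano manifold $X$ has a
  $G$-marking whose degree is a unit in $\Zt$, then $X \cong G/B$.
\end{thm}

The proof occupies Sections \ref{sec:contr} and~\ref{sec:hilb}.

\begin{cor}\label{cor:ring}
  Let $X$ be a Fano manifold such that $H^*(X;R) \cong H^*(G/B;R)$ as
  graded rings, where $R = \Z$ or $R = \Zt$.  Then $X \cong G/B$.
\end{cor}
\begin{proof}
  We may assume that $R = \Zt$.  The isomorphism shows that
  $\dim(X) = N$, and its restriction to $H^2$ is a $G$-marking.  The
  degree is a unit because a generator of $H^{2N}(G/B;\Zt)$
  corresponds to a generator of $H^{2N}(X;\Zt)$.
\end{proof}

A graded homomorphism between the integral cohomology rings of two
projective manifolds of the same dimension has {\em degree\/} $d$ if
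it maps the class of a point to $d$ times the class of a point.

\begin{cor}\label{cor:odd}
  Let $X$ be a Fano manifold with the same dimension and Picard number
  as $G/B$.  Assume that there exists a graded ring homomorphism of
  odd degree between $H^*(X;\Z)$ and $H^*(G/B;\Z)$, in either
  direction.  Then $X \cong G/B$.
\end{cor}
\begin{proof}
  Let $\psi$ be the homomorphism and $d$ its degree.  If $\la$ is a
  divisor class such that $\psi(\la)$ is divisible by 2, then
  $d \int \la y = \int \psi(\la)\psi(y)$ is even for all
  $y \in H^{2N-2}$, so $\la$ is divisible by 2 by Poincar\'e duality.
  Since the Picard numbers agree, $\psi$ is an isomorphism on $H^2$
  with coefficients in $\Zt$.  Poincar\'e duality also shows that
  $\psi \otimes \Q$ is injective, so $X$ and $G/B$ have the same
  rational relations among divisor classes.  We obtain a $G$-marking
  of degree $d$ or $1/d$.
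\end{proof}

\subsection{Examples}

The Fano condition cannot be dropped, since the even Hirzebruch
surfaces are diffeomorphic to $\bP^1 \times \bP^1$.  The next two
examples explain the role of the prime 2.

\begin{example}\label{example:double}
  Assume that $N \geq 4$, and let $X \to G/B$ be the double cover
  branched along a smooth divisor of class $2\rho$.  This divisor is
  ample both in $X$ and in $G/B$, so the Lefschetz hyperplane theorem
  shows that pullback identifies $\Pic(X)$ with $\La$.  We have
  $-K_X = \rho$.  Thus $X$ is a Fano manifold with a $G$-marking of
  degree 2.  It is not a complete flag variety, as $K_X$ is not
  divisible by 2.
\end{example}

\begin{example}\label{example:quadric}
  Let $G = \SL(n+1)$ with $n \geq 3$ odd, let $Q^n \to \bP^n$ be the
  double cover given by projecting a smooth quadric from a general
  point, and set $X = Q^n \times_{\bP^n} G/B$.  The map
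  $Q^n \to \bP^n$ induces an isomorphism of Picard groups and an
  isomorphism of cohomology rings with coefficients in
  $\Z[\frac12]$.  By the Leray--Hirsch theorem the same is true for
  $X \to G/B$.  The class $-K_X = 2\rho - \om_1$ is ample and not
  divisible by 2.  Corollary~\ref{cor:ring} is therefore false for
  every coefficient ring in which 2 is invertible.  Another such
  example is the blow-up of $\bP^2$ at a point, which has the
  $\Z[\frac12]$-cohomology ring of $\bP^1 \times \bP^1$.
\end{example}

\section{Elementary contractions of marked manifolds}\label{sec:contr}

\subsection{Fibers}

In the rest of the paper $X$ denotes a Fano manifold with a
$G$-marking of arbitrary degree $d$.  We use the marking to identify
$H^2(X;\Q)$ with $V$, so that classes of curves are elements of $V^*$.
By \eqref{eqn:weyl} we have
\begin{equation}\label{eqn:vol}
  \int_X e^\la \ = \ d\, D(\la) \,.
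\end{equation}
More generally, the integral over $X$ of any polynomial in divisor
classes is $d$ times its integral over $G/B$.

\begin{lemma}\label{lemma:fibers}
  The fibers of any elementary contraction of $X$ have dimension at
  most one.
\end{lemma}
\begin{proof}
  Let $c \in V^*$ be the class of a contracted curve and let $H$ be an
  ample class.  Modulo the ideal of $\Sym(V)$ generated by $c^\perp$
  we have $Q \equiv t H^2$, where $t = Q(c)/\pair{H}{c}^2 > 0$.  The
  classes in $c^\perp$ restrict to zero on each fiber.  If a fiber
  contained a surface $\Sigma$, we would obtain
  $0 = Q \cdot [\Sigma] = t H^2 \cdot [\Sigma] > 0$.
\end{proof}

\subsection{Blow-ups}

We next eliminate the birational case of Theorem~\ref{thm:ando}.

\begin{prop}\label{prop:conic}
  Every elementary contraction of $X$ is a conic bundle.
\end{prop}
\begin{proof}
  Otherwise there is a blow-up $\pi : X \to Y$ along a smooth center
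  of codimension two.  Let $E$ be the exceptional divisor and $f$ the
  class of a non-trivial fiber, so that $\pair{E}{f} = -1$.  The
  hyperplane $f^\perp \subset V$ consists of the classes pulled back
  from $Y$.  Hence $\la^{N-1} \cdot E = 0$ for all $\la \in f^\perp$,
  while $\la^N \neq 0$ for some $\la \in f^\perp$.  It follows from
  \eqref{eqn:vol} that no coroot is a multiple of $f$, and that the
  logarithmic derivative of $D$ in the direction $E$ vanishes on
  $f^\perp$:
  \begin{equation}\label{eqn:logder}
    \sum_{\be \in \Phi^+}
    \frac{\pair{E}{\be^\vee}}{\pair{\la}{\be^\vee}} \ = \ 0 \,.
  \end{equation}
  Two coroots restrict to proportional linear forms on $f^\perp$ if
  and only if they span the same plane together with $f$.  The
  reciprocals of pairwise non-proportional linear forms are linearly
  independent.  Therefore \eqref{eqn:logder} remains true if the sum
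  is restricted to the coroots in any one plane $U \subset V^*$ that
  contains $f$.

  Choose $U$ to contain a coroot that is not orthogonal to $E$, and
  let $\Psi$ be the set of all coroots in $U$.  The restricted sum
  must have at least two terms, so $\Psi$ is a root system of rank
  two.  Let $M$ be the $\Zt$-span of $\Psi$.  Since $\Psi$ is
  $W$-conjugate to a subsystem generated by two simple coroots
  \cite[VI, \S1.7]{bourbaki}, $M$ consists of all elements of $U$ that
  map $\La$ into $\Zt$.  In particular $f \in M$.  As $E$ maps $M$ to
  $\Zt$ and $f$ to $-1$, there is a basis $\{f,g\}$ of $M$ with
  $\pair{E}{g} = 0$.  Write each positive element $\ga \in \Psi^+$ as
  $\ga = u_\ga f + v_\ga g$.  Then $v_\ga \neq 0$ and
  \begin{equation}\label{eqn:uv}
    \sum_{\ga \in \Psi^+} u_\ga / v_\ga \ = \ 0 \,.
  \end{equation}

  If $\Psi$ has type ${\rm A}_1 \times {\rm A}_1$, then
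  $\Psi^+ = \{\ga,\ga'\}$ is a basis of $M$.  This is impossible,
  because \eqref{eqn:uv} shows that the determinant
  $u_\ga v_{\ga'} - u_{\ga'} v_\ga = 2 u_\ga v_{\ga'}$ is not a unit.

  Now let $\Psi$ have type ${\rm A}_2$, ${\rm B}_2$, or ${\rm G}_2$.
  Inspection of these root systems shows that no root belongs to $2M$,
  and that each of the three non-zero classes in $M/2M$ contains one
  or two positive roots.  Moreover, if a class contains two positive
  roots $\ga$ and $\ga'$, then $(\ga+\ga')/2$ is a root in a different
  class.  A term of \eqref{eqn:uv} has negative 2-adic valuation
  exactly when $\ga$ is in the class of $f$, in which case $u_\ga$ is
  a unit and $v_\ga$ is not.  There are thus one or two such terms.
  If there are two, then $(v_\ga + v_{\ga'})/2$ is a unit, so $v_\ga$
  and $v_{\ga'}$ have different valuations.  In both cases a unique
  term of \eqref{eqn:uv} has minimal valuation, which is a
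  contradiction.
\end{proof}

By \eqref{eqn:vol} the polynomial $D$ has no zeros in the ample cone
of $X$, and by Proposition~\ref{prop:conic} it vanishes on each facet
of this cone.  The ample cone is therefore a Weyl chamber.  After
composing the marking with an element of $W$, which changes $d$ at
most by a sign, we may assume that it is the dominant chamber.

The elementary contractions are now conic bundles
$\pi_i : X \to Y_i$ for $1 \leq i \leq r$.  Let $c_i$ be the primitive
generator of the ray of $\pi_i$ in the lattice dual to $\Pic(X)$.  We
have $c_i = t_i \al_i^\vee$ for a positive unit $t_i \in \Zt$.  The
class of a fiber of $\pi_i$ is $k_i c_i$, where $k_i \in \{1,2\}$
because the fiber has anticanonical degree 2.  A line in a singular
fiber represents half of this class, so $\pi_i$ is smooth if
$k_i = 1$.

\subsection{Conic bundles}

Set $H_i = \pi_i^* H^*(Y_i;\Q) \subset H^*(X;\Q)$.  Since $\pi_i^*$ is
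injective, we identify this subring with $H^*(Y_i;\Q)$.

\begin{lemma}\label{lemma:reflect}
  {\rm(a)} Every $s_i$-invariant element of $\Sym(V)$ is mapped into
  $H_i$.\smallskip

  \noindent{\rm(b)} For $y \in H_i$ and $\la \in V$ we have
  $\int_X e^{s_i \la}\, y = - \int_X e^\la\, y$.
\end{lemma}
\begin{proof}
  The ring of $s_i$-invariants is generated by $c_i^\perp$ and
  $\al_i^2$, and $c_i^\perp \subset H_i$.  Since $Q$ is
  $s_i$-invariant and positive definite, we have $Q = t \al_i^2 + Q'$
  with $t > 0$ and $Q' \in \Sym^2(c_i^\perp)$.  Thus
  $\al_i^2 \in H_i$, which proves (a).  It follows that
  $(e^\la + e^{s_i\la})\, y \in H_i$.  This class has integral zero
  because $\dim(Y_i) < N$.
\end{proof}

Set $\ga_i = \al_i/t_i$, so that $\pair{\ga_i}{c_i} = 2$ and
$s_i \la = \la - \pair{\la}{c_i} \ga_i$.  Let $\Delta_i \in \Pic(X)$
be the class of the pullback of the discriminant divisor of $\pi_i$.

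\begin{prop}\label{prop:chern}
  We have $\ga_i \in \Pic(X)$, and there is a class $a_i \in \Pic(X)$
  such that $-K_{X/Y_i} = \ga_i - a_i$ and
  \begin{equation}\label{eqn:chern}
    \ch(T_X) - \left( e^{\ga_i} + e^{a_i} - e^{2a_i} \right)
    \ \in \ H_i \,.
  \end{equation}
  If $k_i = 1$, then $a_i = 0$.  If $k_i = 2$, then
  $\pair{a_i}{c_i} = 1$ and $\Delta_i = 4a_i - 2\ga_i$.
\end{prop}
\begin{proof}
  We drop the subscript $i$, except on $a_i$ and $H_i$.  Let
  $p : \bP(\cE) \to Y$ be the $\bP^2$-bundle containing $X$, and let
  $\xi$ be its tautological class, which restricts to $-K_{X/Y}$.  The
  divisor $X$ is defined by a section of $\Sym^2(\cE) \otimes L$ for a
  line bundle $L$ on $Y$, and adjunction gives $c_1(L) = -c_1(\cE)$.
  The determinant of this section defines the discriminant, so
  $\Delta = 2c_1(\cE) + 3c_1(L) = -c_1(\cE)$.

  Set $a = \xi + \Delta/2$, so that $X$ has class $2a$ in $\bP(\cE)$.
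  Let $z_1,z_2,z_3$ be obtained by adding $\Delta/2$ to the Chern
  roots of $\cE$.  Then $z_1+z_2+z_3 = \Delta/2$.  The Euler sequence
  and the normal bundle sequence give
  \begin{equation}\label{eqn:euler}
    \ch(T_X) \ = \ \ch(T_Y)
    + e^a \left( e^{-z_1} + e^{-z_2} + e^{-z_3} \right) - 1 - e^{2a} \,.
  \end{equation}
  Let $h_n$ denote the complete symmetric polynomial of degree $n$.
  Computing on $\bP(\cE)$ we obtain
  \[
  \pi_*(a^{n+1}) \ = \ 2\, p_*(a^{n+2}) \ = \ 2\, h_n(z_1,z_2,z_3) \,.
  \]
  Now regard $a$ as an element of $V$ and set $b = s(a)$.  By
  Lemma~\ref{lemma:reflect} the classes $a+b$ and $ab$ belong to
  $H_i$.  The relation $a^2 = (a+b)a - ab$, the projection formula,
  and the identities $\pi_*(1) = 0$ and $\pi_*(a) = 2$ imply that
  $\pi_*(a^{n+1}) = 2\, h_n(a,b)$.  We conclude that all symmetric
  polynomials take the same value on $(z_1,z_2,z_3)$ as on $(a,b,0)$.
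  It follows that $\Delta = 2(a+b)$, hence $-K_{X/Y} = -b$, and
  \eqref{eqn:euler} becomes
  \[
  \ch(T_X) \ = \ \ch(T_Y) + e^{a-b} + e^a - e^{2a} \,.
  \]

  If $k = 1$, then $\Delta = 0$ and $\pair{a}{c} = 2$.  This gives
  $a = -b = \ga$, and the proposition holds with $a_i = 0$.  If
  $k = 2$, then $\pair{a}{c} = 1$ and $b = a - \ga$, and the required
  identities hold with $a_i = a$.  In this case
  $2\ga = \Delta - 4K_{X/Y}$ belongs to $\Pic(X)$.  Since also
  $\ga \in \Pic(X) \otimes \Zt$, we obtain $\ga \in \Pic(X)$ and
  $a = \ga + K_{X/Y} \in \Pic(X)$.
\end{proof}

\subsection{Normalized markings}

We call the marking {\em normalized\/} if $c_i = \al_i^\vee$ for all
$i$.  In this case $\ga_i = \al_i$, and $\Pic(X)$ is a sublattice of
odd index in $\La$ that contains the roots.

\begin{lemma}\label{lemma:normal}
  The manifold $X$ has a normalized $G$-marking whose degree is $d$
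  times a unit in $\Zt$.
\end{lemma}
\begin{proof}
  The numbers $A'_{ij} = \pair{\ga_i}{c_j} = A_{ij}\, t_j/t_i$ are
  integers by Proposition~\ref{prop:chern}.  They have the same signs
  and 2-adic valuations as the Cartan integers, and
  $A'_{ij}A'_{ji} = A_{ij}A_{ji}$.  Hence $A'_{ij} = A_{ij}$, except
  that the entries $-1$ and $-3$ may be interchanged in a component of
  type ${\rm G}_2$.  After renumbering the two contractions that
  belong to each such component, we have $A' = A$.

  Define the new marking by sending $\om_1,\dots,\om_r$ to the basis
  dual to $c_1,\dots,c_r$.  This is an isomorphism over $\Zt$, since
  the numbers $t_i$ are units.  It sends $\al_i$ to $\ga_i$, so it
  defines the same reflection group on $H^2(X;\Q)$, and condition (a)
  of Definition~\ref{defn:marking} is preserved.  The new coroots are
  the $W$-translates of the classes $c_i$, which are unit multiples of
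  the old coroots.  Therefore $D$ changes by a unit.
\end{proof}

\section{The Hilbert polynomial}\label{sec:hilb}

\subsection{Pairs of contractions}

From now on we assume that the marking is normalized.  Set
$S = \{ i \mid k_i = 2 \}$ and $x_{ij} = \pair{a_i}{\al_j^\vee}$.  The
numbers $x_{ij}$ are integers, we have $x_{ii} = 1$ for $i \in S$, and
$a_i = 0$ for $i \notin S$.

Fix two indices $i \neq j$.  Let $W_{ij}$ be the group generated by
$s_i$ and $s_j$, set $V_{ij} = \Span(\al_i,\al_j)$, and let
$m \in \{2,3,4,6\}$ be the number of positive roots in $V_{ij}$.
Define
\[
D_{ij}(\mu) \ = \ \prod_{\be \in \Phi^+ \cap V_{ij}}
\pair{\mu}{\be^\vee} \,.
\]

\begin{lemma}\label{lemma:pair}
  We have $D_{ij}(a_i) = D_{ij}(a_j)$.  If this number is not zero,
  then $a_i - a_j \in V_{ij}$.
\end{lemma}
\begin{proof}
  Set $\tau_i = e^{\al_i} + e^{a_i} - e^{2a_i}$.  By \eqref{eqn:chern}
  we have $\tau_i - \tau_j \in H_i + H_j$, so
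  Lemma~\ref{lemma:reflect}(b) gives
  \[
  \sum_{w \in W_{ij}} \int_X e^{w\la}\, (\tau_i - \tau_j) \ = \ 0
  \]
  for all $\la \in V$.  This identity involves only divisor classes,
  so it also holds on $G/B$.  Set
  $\Alt = \sum_{w \in W_{ij}} \sgn(w)\, w$.  Since $W$ acts on
  $H^{2N}(G/B;\Q)$ by the sign character, we obtain
  $\int_{G/B} e^\la \Alt(\tau_i - \tau_j) = 0$ for all $\la$.  The
  classes $e^\la$ span $H^*(G/B;\Q)$, so Poincar\'e duality shows that
  \begin{equation}\label{eqn:alt}
    \Alt(\tau_i) \ = \ \Alt(\tau_j) \text{ \ in } H^*(G/B;\Q) \,.
  \end{equation}

  Write any $\mu \in V$ as $\mu = \mu' + \mu''$, where
  $\mu' \in V_{ij}$ and $\mu''$ is fixed by $W_{ij}$.  Let $\Pi$ be
  the product of the positive roots in $V_{ij}$.  Every anti-invariant
  element of $\Sym(V_{ij})$ is the product of $\Pi$ and an invariant,
  and there are no invariants of degree one.  The coefficient of $\Pi$
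  in $\Alt(e^{\mu'})$ is an anti-invariant polynomial of degree $m$ in
  $\mu'$, so it equals $\kappa D_{ij}(\mu)$ for a constant $\kappa$.
  We have $\kappa \neq 0$ by Weyl's denominator formula.  It follows
  that
  \[
  \Alt(e^\mu) \ = \ e^{\mu''} \Alt(e^{\mu'}) \ = \
  \kappa\, D_{ij}(\mu)\, \Pi\, (1 + \mu'') + \cdots ,
  \]
  where the omitted terms have degree at least $m+2$.  We have
  $\al_i'' = \al_j'' = 0$ and $D_{ij}(\al_i) = D_{ij}(\al_j)$, the
  common value being $-2$ if $m = 3$ and zero otherwise.  The terms of
  degrees $m$ and $m+1$ in \eqref{eqn:alt} therefore give
  \[
  \begin{split}
    (1-2^m) \left( D_{ij}(a_i) - D_{ij}(a_j) \right) \Pi \ &= \ 0 \,,\\
    (1-2^{m+1}) \left( D_{ij}(a_i)\, a_i'' - D_{ij}(a_j)\, a_j''
    \right) \Pi \ &= \ 0 \,.
  \end{split}
  \]
  Let $P \supset B$ be the parabolic subgroup with Weyl group
  $W_{ij}$.  The factors in front of $\Pi$ are pulled back from $G/P$.
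  The class $\Pi$ is the Euler class of the relative tangent bundle of
  $G/B \to G/P$, so its pushforward is $2m$.  Both factors must thus
  vanish, and the lemma follows.
\end{proof}

\begin{lemma}\label{lemma:bound}
  If $i \in S$, then
  $\frac12 A_{ij} \leq x_{ij} \leq m - 1 + A_{ij}$.
\end{lemma}
\begin{proof}
  The class $\Delta_i = 4a_i - 2\al_i$ is effective, and the fibers of
  $\pi_j$ cover $X$.  Hence $\pair{\Delta_i}{\al_j^\vee} \geq 0$,
  which is the first inequality.

  Let $X \to Z$ be the contraction of the face spanned by $c_i$ and
  $c_j$.  It is defined by a multiple of
  $\la = \rho - \om_i - \om_j$.  Since $D(\la + t\rho)$ vanishes to
  order exactly $m$ at $t = 0$, it follows from \eqref{eqn:vol} that
  $\dim(Z) = N-m$.  The contraction factors through $Y_i$.  Let $F$ be
  a general fiber of $Y_i \to Z$, which is smooth and connected of
  dimension $m-1$.  The space $\Pic(Y_i) \otimes \Q$ is spanned by the
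  classes $\om_l$ with $l \neq i$, and those with $l \neq j$ come from
  $Z$.  The restriction $\om$ of $\om_j$ to $F$ is therefore an ample
  rational class.  Using that $-K_{Y_i} = -K_X - \al_i + a_i$ we
  obtain
  \[
  -K_F \ = \ \iota\, \om \,, \text{ \ \ where \ \ }
  \iota \ = \ 2/k_j - A_{ij} + x_{ij} \,.
  \]
  The integer $\iota$ is positive by the first inequality, so $F$ is a
  Fano manifold.  It is enough to show that $\iota \leq m$.

  An odd multiple of $\om_j$ lies in $\Pic(X)$, hence in $\Pic(Y_i)$.
  The class $2\al_j - A_{ji}\al_i$ also lies in $\Pic(Y_i)$, and it
  restricts to $(4 - A_{ij}A_{ji})\,\om$ on $F$.  If $m \neq 3$, then
  $4 - A_{ij}A_{ji}$ is a power of 2.  It follows that
  $\om \in \Pic(F)$, and $\iota \leq m$ by the bound of Kobayashi and
  Ochiai.

  If $m = 3$, then $F$ is a del Pezzo surface, and the intersection
  number $\om^2$ belongs to $\Zt$.  Modulo the classes $\om_l$ with
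  $l \notin \{i,j\}$, the element $Q$ is a non-zero multiple of
  $\al_i^2 + 3\om_j^2$, since this spans the quadratic invariants in
  type ${\rm A}_2$.  On the threefold $\pi_i^{-1}(F)$ we therefore
  have $K_X \cdot \al_i^2 = -3 K_X \cdot \om_j^2 = 6\,\om^2$.  This is
  an integer, so $3\,\om^2 \in \Z$.  Now $K_F^2 = \iota^2 \om^2$ is a
  positive integer that is at most 9.  If $\iota$ is prime to 3, then
  $\om^2 \in \Z$ and $\iota \leq 3$.  Otherwise $\iota^2 \leq 27$
  forces $\iota = 3$.
\end{proof}

\begin{prop}\label{prop:cases}
  For $i \in S$ and $j \neq i$, one of the following holds.\smallskip

  \noindent{\rm(a)} $x_{ij} = 0$.\smallskip

  \noindent{\rm(b)} $x_{ij} = 1$, $j \in S$, and $a_j = a_i$.\smallskip

  \noindent{\rm(c)} $x_{ij} = -1$ and $A_{ij} \leq -2$.
\end{prop}
\begin{proof}
  Write $x = x_{ij}$.  Since $x_{ii} = 1$, Lemma~\ref{lemma:bound}
  leaves the following possibilities.
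  \[
  \begin{array}{c|c|l|l|l}
    m & A_{ij} & D_{ij}(a_i) & x & \text{values} \\ \hline
    2 & 0  & x & 0,1 & 0,1 \\
    3 & -1 & x(x+1) & 0,1 & 0,2 \\
    4 & -1 & x(x+1)(2x+1) & 0,1,2 & 0,6,30 \\
    4 & -2 & x(x+1)(x+2) & -1,0,1 & 0,0,6 \\
    6 & -1 & x(x+1)(2x+1)(3x+1)(3x+2) & 0,\dots,4 & 0,120,1680,\dots \\
    6 & -3 & x(x+1)(x+2)(x+3)(2x+3) & -1,\dots,2 & 0,0,120,840
  \end{array}
  \]
  If $D_{ij}(a_i) = 0$, then (a) or (c) holds.  Otherwise
  $D_{ij}(a_j) = D_{ij}(a_i) \neq 0$ by Lemma~\ref{lemma:pair}, so
  $j \in S$ and the table applies to $a_j$ as well.  When $m$ is 4 or
  6, the classes $a_i$ and $a_j$ belong to different rows, and the
  only non-zero value shared by these rows occurs for $x=1$.  In all
  cases we obtain $x_{ij} = x_{ji} = 1$.  The class $a_i - a_j$ is
  then orthogonal to $\al_i^\vee$ and $\al_j^\vee$.  It lies in
  $V_{ij}$ by Lemma~\ref{lemma:pair}, so it is zero.
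\end{proof}

\subsection{Riemann--Roch}

Divide $S$ into {\em blocks}, with $i$ and $j$ in the same block if
$a_i = a_j$.  Call $i \in S$ {\em special\/} if case (c) of
Proposition~\ref{prop:cases} occurs for some $j$.  Then $\al_i$ is the
long root and $\al_j$ the short root of a multiple edge.  A connected
Dynkin diagram has at most one multiple edge, so a special index forms
a block by itself, and $a_i = \om_i - \om_j$.  For any other block
$K$, the common class $a_i$ for $i \in K$ is equal to
$\om_K = \sum_{l \in K} \om_l$.

Given a special index $i$, let $i = j_0, j_1, \dots, j_p$ be the path
in the Dynkin diagram that consists of $i$ followed by all the short
simple roots of its component.  Define the {\em chain\/} of $i$ to be
the sequence of weights
\[
b_0 = \om_{j_0} - \om_{j_1} \,, \ \ \dots \,, \ \
b_{p-1} = \om_{j_{p-1}} - \om_{j_p} \,, \ \ b_p = \om_{j_p} \,.
\]
We have $b_0 = a_i$ and $b_t - b_{t-1} = \al_{j_t}$ for
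$1 \leq t \leq p$.  Thus $s_{j_t}$ interchanges $b_{t-1}$ and $b_t$
and fixes the rest of the chain.  The reflection $s_i$ fixes $b_t$ for
$t \geq 1$, and the remaining simple reflections fix the whole chain.

Let $\cB$ be the multiset consisting of the weights $\om_K$ for all
non-special blocks $K$, together with the chains of all special
indices.  By construction it has the following property.  If
$l \notin S$, then $s_l$ permutes $\cB$, and if $l \in S$, then $s_l$
permutes the multiset obtained by removing one copy of $a_l$ from
$\cB$.  We regard the members of $\cB$ as distinct, so that $\cB$ has
$2^{|\cB|}$ subsets $I$, and we write $b_I$ for the sum of the members
of $I$.

\begin{lemma}\label{lemma:singular}
  If $I \subset \cB$ is not empty, then $D(\rho - b_I) = 0$.
\end{lemma}
\begin{proof}
  By the coordinates of a weight we mean its coefficients in the basis
  $\{\om_l\}$.  Let $\mu_l$ be the coordinates of $\mu = \rho - b_I$.
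  We must find a coroot orthogonal to $\mu$.  Every member of $\cB$
  has a coordinate equal to 1, so we may choose an index $l$ at which
  some member of $I$ has coordinate 1.

  Assume first that $l$ is not among the indices $j_1,\dots,j_p$
  associated to any special index.  Then only one member of $\cB$ has
  a non-zero coordinate at $l$, so $\mu_l = 0$.

  Otherwise $l = j_t$ for some special index $j_0$ and some
  $t \geq 1$.  By the first case we may assume that $b_0 \notin I$.
  Choose $t$ minimal such that a member of $I$ has coordinate 1 at
  $j_t$.  Then $I$ contains none of $b_0, \dots, b_{t-1}$, so no
  member of $I$ has a negative coordinate at $j_{t-1}$ or $j_t$.  At
  most two members of $\cB$ have coordinate 1 at $j_t$, namely $b_t$
  and one weight $\om_K$.  We obtain $\mu_{j_{t-1}} = 1$ and
  $\mu_{j_t} \in \{0,-1\}$.  Hence $\mu$ is orthogonal to one of the
  coroots $\al_{j_t}^\vee$ and $\al_{j_{t-1}}^\vee + \al_{j_t}^\vee$.
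\end{proof}

\begin{thm}\label{thm:hilb}
  Let $X$ be a Fano manifold with a normalized $G$-marking of degree
  $d$.  Then $d = 2^{|\cB|}$, and for each $\la \in \Pic(X)$ we have
  \[
  \chi(X,\la) \ = \ \sum_{I \subset \cB} D(\la + \rho - b_I) \,.
  \]
\end{thm}
\begin{proof}
  Consider the class
  \[
  u \ = \ \ch(T_X) - \sum_{\be \in \Phi^+} e^\be
  - \sum_{b \in \cB} \left( e^b - e^{2b} \right) .
  \]
  The reflection $s_l$ permutes the positive roots other than $\al_l$.
  Together with the corresponding property of $\cB$, equation
  \eqref{eqn:chern}, and Lemma~\ref{lemma:reflect}(a), this shows that
  $u \in H_l$ for every $l$.  The logarithm of the Todd class is a
  linear combination of the components of the Chern character, and the
  Todd class corresponding to $e^b - e^{2b}$ is $(1+e^{-b})/2$.  We
  obtain
  \[
  \td(X) \ = \ y \prod_{\be \in \Phi^+} \frac{\be}{1-e^{-\be}}
  \ \prod_{b \in \cB} \frac{1+e^{-b}}{2} \,,
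  \]
  where $y$ has constant term 1 and belongs to all the subrings $H_l$.

  Let $y_n \in H^{2n}(X;\Q)$ be a component of $y$ with $n > 0$.  By
  Lemma~\ref{lemma:reflect}(b), the polynomial
  $\la \mapsto \int_X e^\la y_n$ is anti-invariant under $W$.  Its
  degree is smaller than the degree $N$ of $D$, so it is zero.  Thus
  $y_n$ is orthogonal to all polynomials in divisor classes, and $y$
  can be replaced by 1 in the Hirzebruch--Riemann--Roch formula.
  Using \eqref{eqn:weyl} we arrive at
  \[
  \chi(X,\la) \ = \ \int_X e^\la \td(X) \ = \
  \frac{d}{2^{|\cB|}} \sum_{I \subset \cB} D(\la + \rho - b_I) \,.
  \]
  For $\la = 0$ the left hand side is 1 by Kodaira vanishing, and the
  sum is $D(\rho) = 1$ by Lemma~\ref{lemma:singular}.  Therefore
  $d = 2^{|\cB|}$.
\end{proof}

For instance, $\cB = \{\rho\}$ in Example~\ref{example:double}, and
$\cB = \{\om_1\}$ for the fiber product in
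Example~\ref{example:quadric}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemma~\ref{lemma:normal} we may assume that the marking is
  normalized.  Since its degree is a unit in $\Zt$,
  Theorem~\ref{thm:hilb} shows that $\cB$ is empty.  Hence $S$ is
  empty, and every elementary contraction $\pi_i$ is a smooth
  $\bP^1$-fibration with fibers of class $\al_i^\vee$.  By
  Theorem~\ref{thm:osww}, $X$ is a complete flag variety.
  Proposition~\ref{prop:chern} gives $-K_{X/Y_i} = \al_i$, so the
  Cartan matrix of this flag variety is $(A_{ij})$.  We conclude that
  $X \cong G/B$.
\end{proof}

\end{document}
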